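\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cl}{\mathtt{cl}}
\newcommand{\FPdim}{\mathrm{FPdim}}

\begin{document}

\title{Blocks, twists and modified traces in finite tensor categories}
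\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Osima's theorem and of Brauer's block orthogonality for ribbon finite tensor categories over $\CC$, with no assumption of semisimplicity or non-degeneracy. For every prime $p$, multiplication by a $p$-adically integral idempotent of the Grothendieck ring preserves the $p$-primary part of the twist. This gives vanishing theorems for characters and for sums of modified dimensions. We also obtain a result without any pivotal structure: in characteristic $0$ or $2$, a unimodular finite tensor category is semisimple if and only if its Cartan determinant is odd.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a non-semisimple finite tensor category the ordinary trace vanishes on projective objects, and modified traces take its place. Shibata and Shibata's coauthor Shimizu \cite{SS} described them through the Nakayama functor and showed, in particular, that a ribbon finite tensor category has a non-zero two-sided modified trace exactly when it is unimodular. These traces have recently become an arithmetic tool. Building on \cite{GR}, Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO26} used them to study characters of the Grothendieck ring and proved that a finite tensor category of prime dimension is semisimple. Etingof and Nikshych \cite{EN} extended this to dimension $pq$ by working modulo each prime divisor of the dimension.

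For finite groups, arguments of this kind belong to block theory. One of its basic facts is that block idempotents are supported on $p$-regular elements \cite{Osima}, together with the resulting orthogonality relations. The purpose of this paper is to prove the corresponding fact for ribbon finite tensor categories.

Let $\C$ be such a category over $\CC$, with twist $\theta$ and Grothendieck ring $\Gr(\C)$. On a simple object $U$ the twist is a root of unity $\theta_U$. We fix a prime $p$ and denote the $p$-primary part of $\theta_U$ by $\theta_{U,p}$.

\begin{theorem}[{\it cf}. Theorem~\ref{thm:main}]
\label{thm:intro-1}
Let $e\in\Gr(\C)\otimes\overline{\ZZ}_p$ be an idempotent. For every simple object $U$, the product $e\cdot[U]$ is a linear combination of simple objects $V$ with $\theta_{V,p}=\theta_{U,p}$.
\end{theorem}

Thus the fusion rules alone force equalities between twists. Write $P_U$ for the projective cover of $U$. Two characters of $\Gr(\C)$ are called {\em $p$-linked} if they are congruent modulo a fixed prime above $p$.

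\begin{theorem}[{\it cf}. Corollaries~\ref{cor:orth} and~\ref{cor:modified}]
\label{thm:intro-2}
Let $\zeta$ be a root of unity of $p$-power order. If characters $\chi$ and $\psi$ are not $p$-linked, then
\begin{equation*}
\sum_{U\,:\,\theta_{U,p}=\zeta}\psi(U^*)\,\chi(P_U)=0.
\end{equation*}
If $\C$ is unimodular, $\mathtt{d}$ is its modified dimension, and $\chi$ is not $p$-linked to the categorical dimension, then
\begin{equation*}
\sum_{U\,:\,\theta_{U,p}=\zeta}\mathtt{d}(P_U)\,\chi(U)=0.
\end{equation*}
\end{theorem}

We explain the idea of the proof. The object $U\otimes X^{\otimes a}$ has an automorphism that rotates the $a$ copies of $X$ around $U$. Traces of its powers are versions of the generalized Frobenius--Schur indicators of Ng and Schauenburg \cite{NS} and of Sommerh\"auser and Zhu \cite{SZ}. When $a$ runs over the powers of $p$ and $X$ approximates an idempotent, these traces form the Fourier transform of a bounded $p$-adic measure on $\ZZ_p$. The use of cyclic permutations on high powers of an idempotent goes back to work of Zalesskii and Bass on group rings \cite{Zal,Bass}. An isotopy of torus links shows that the traces lie in a single finite extension of $\QQ_p$. The measure is therefore invariant under an open subgroup of $\ZZ_p^{\times}$, and this forces it to be concentrated at $0$. The argument uses neither an invariant positive definite form nor a congruence property of the modular group action.

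Our second result concerns the non-pivotal setting, for which the twisted traces of \cite{SS} were designed. Lorenz \cite{Lorenz} and Etingof and Ostrik \cite{EO} showed that the Cartan matrix of a non-semisimple finite tensor category is singular over the base field, provided that the double dual functor $\DD$ is isomorphic to the identity as a linear functor. We weaken this hypothesis, at the cost of working modulo a prime.

\begin{theorem}[{\it cf}. Theorem~\ref{thm:cartan} and Corollary~\ref{cor:cartan}]
\label{thm:intro-3}
Let $\ell$ be a prime, and let $\C$ be a non-semisimple finite tensor category in characteristic $0$ or $\ell$. If $\DD^{m}\cong\id_{\C}$ as linear functors for some power $m$ of $\ell$, then $\ell$ divides the Cartan determinant of $\C$. In particular, in characteristic $0$ or $2$, a unimodular finite tensor category is semisimple if and only if its Cartan determinant is odd.
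\end{theorem}

\begin{remark}
These results fall short of the two problems that motivated them. The first is Andruskiewitsch's question whether every Hopf algebra of square-free dimension is semisimple; see \cite{BYZ,ZLY,EN}. Theorem~\ref{thm:intro-1} supplies one ingredient of a local approach to it, but does not answer it. The second is whether the Cartan matrix of every non-semisimple finite tensor category is singular over the base field. In characteristic zero, Theorem~\ref{thm:intro-3} gives only a congruence.
\end{remark}

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the known facts that we use. In Section~\ref{sec:cable} we define the cabling operators and bound their field of definition. Theorem~\ref{thm:intro-1} is proved in Section~\ref{sec:main}, and its consequences for characters and modified traces are given in Section~\ref{sec:appl}. Section~\ref{sec:cartan}, which is independent of Sections~\ref{sec:cable}--\ref{sec:appl}, contains the proof of Theorem~\ref{thm:intro-3}.

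\section{Preliminaries}
\label{sec:prelim}

\subsection{Ribbon finite tensor categories}

Our general reference is \cite{EGNO}, and monoidal categories are assumed to be strict. Except in Section~\ref{sec:cartan}, $\C$ is a ribbon finite tensor category over $\CC$ with braiding $c$ and twist $\theta$. Thus
\begin{equation}
\label{eq:balancing}
\theta_{X\otimes Y}=c_{Y,X}\,c_{X,Y}\,(\theta_X\otimes\theta_Y).
\end{equation}
We write $\Irr(\C)$ for the set of isomorphism classes of simple objects, and $\Gr$ for the commutative ring $\Gr(\C)$.

By Etingof's version of Vafa's theorem \cite{Et}, there is an integer $M\ge1$ such that $\theta_U^M=1$ for all $U\in\Irr(\C)$. We fix such an $M$ and define a linear operator $T$ on $\Gr\otimes\CC$ by
\begin{equation*}
T[U]=\theta_U[U]\qquad(U\in\Irr(\C)).
\end{equation*}
All composition factors of $P_U$ have twist $\theta_U$, since $\End(P_U)$ is local.

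\subsection{The class of an endomorphism}

For $f\in\End_{\C}(Y)$ we put
\begin{equation*}
[Y,f]=\sum_{V\in\Irr(\C)}\Tr\big(f_*\mid\Hom_{\C}(P_V,Y)\big)\,[V]\ \in\ \Gr\otimes\CC.
\end{equation*}
The functors $\Hom_{\C}(P_V,-)$ are exact, so the following lemma is linear algebra.

\begin{lemma}
\label{lem:class}
\begin{enumerate}
\item $[Y,f]$ is additive along $f$-stable filtrations of $Y$.
\item $[Y,f]=\sum_\lambda\lambda\,[Y_\lambda]$, where the $Y_\lambda$ are the generalized eigenobjects of $f$.
\item $[Y,f]=0$ if $f$ permutes the summands of a direct sum decomposition of $Y$ and fixes none of them.
\end{enumerate}
\end{lemma}

In particular, $[Y,\theta_Y^b]=T^b[Y]$ for all $b\in\ZZ$.

\subsection{Blocks of the Grothendieck ring}

Fix a prime $p$ and an embedding of $\overline{\QQ}\subset\CC$ into $\overline{\QQ}_p$. Let $\overline{\ZZ}_p$ be the ring of integers of $\overline{\QQ}_p$, and let $\mathfrak{p}$ be its maximal ideal. A {\em character} is a ring homomorphism $\Gr\to\CC$. Its values are algebraic integers, so it makes sense to call two characters {\em $p$-linked} if they agree modulo $\mathfrak{p}$.

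Idempotents of $\Gr\otimes\overline{\mathbb{F}}_p$ lift uniquely to $\Gr\otimes\overline{\ZZ}_p$. Hence every character $\psi$ determines an idempotent $e_\psi\in\Gr\otimes\overline{\ZZ}_p$ such that $\chi(e_\psi)=1$ if $\chi$ is $p$-linked to $\psi$, and $\chi(e_\psi)=0$ otherwise. By uniqueness of lifts, all idempotents of $\Gr\otimes\overline{\ZZ}_p$ lie in $\Gr\otimes W$, where
\begin{equation*}
W=\ZZ_p[\mu_{q-1}]
\end{equation*}
for a suitable power $q$ of $p$. They also have algebraic coefficients, so we may regard them as elements of $\Gr\otimes\CC$.

We denote by $\varphi$ the Frobenius automorphism of $W$, which satisfies $\varphi(\omega)=\omega^p$ for $\omega\in\mu_{q-1}$. It acts on $\Gr\otimes W$ by a ring automorphism.

\subsection{Open Hopf links}

The braiding embeds $\C$ in its Drinfeld center $\Z(\C)$. The latter is a factorizable finite tensor category, and it has a pivotal structure extending that of $\C$. Simple objects of $\C$ remain simple and pairwise non-isomorphic in $\Z(\C)$.

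We denote by $\cl_Y$ the partial trace that closes a strand colored by $Y\in\C$. For $Q\in\Z(\C)$ put
\begin{equation*}
h([Y])_Q=\cl_Y(c_{Y,Q}\,c_{Q,Y})\in\End(Q).
\end{equation*}
Partial traces are additive along filtrations. Hence $h$ is a well-defined linear map from $\Gr\otimes\CC$ to $\End(\id_{\Z(\C)})$, and
\begin{equation}
\label{eq:h-coupon}
h([Y,f])_Q=\cl_Y\big((\id_Q\otimes f)\,c_{Y,Q}\,c_{Q,Y}\big).
\end{equation}
Gainutdinov and Runkel \cite[Corollary 2.12]{GR} proved that the open Hopf link defines an injective map from the complexified Grothendieck ring of any factorizable pivotal finite tensor category to the endomorphisms of its identity functor. Applied to $\Z(\C)$, this gives:

\begin{lemma}
\label{lem:GR}
If $Q$ is a projective generator of $\Z(\C)$, then $y\mapsto h(y)_Q$ is an injective linear map $\Gr\otimes\CC\to\End(Q)$.
\end{lemma}

The category $\Z(\C)$ need not be ribbon. This causes no difficulty, because in our diagrams the strand colored by $Q$ is always a fixed vertical line. Isotopies of framed $\C$-colored links in the complement of this line use only the braiding of $\Z(\C)$ and the ribbon structure of $\C$.

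\section{Cabling operators}
\label{sec:cable}

\subsection{Annular rotations}

For $Y\in\Z(\C)$, $X\in\C$ and $a\ge1$, define an automorphism of $Y\otimes X^{\otimes a}$ by
\begin{equation*}
r_a(Y,X)=(\id_Y\otimes c_{X,X^{\otimes(a-1)}})\,(c_{X,Y}c_{Y,X}\otimes\id)\,(\id_Y\otimes\theta_X\otimes\id).
\end{equation*}
Place the $a$ copies of $X$ at equal intervals on a circle around $Y$, with radial framing. Then $r_a(Y,X)$ is the framed braid given by the rigid rotation through $2\pi/a$. Grouping consecutive strands gives
\begin{equation}
\label{eq:group}
r_{ga}(Y,X)^g=r_a(Y,X^{\otimes g})\qquad(g\ge1).
\end{equation}
Now let $U\in\Irr(\C)$. By \eqref{eq:group} and \eqref{eq:balancing},
\begin{equation}
\label{eq:full}
r_a(U,X)^a=r_1(U,X^{\otimes a})=\theta_U^{-1}\,\theta_{U\otimes X^{\otimes a}}.
\end{equation}
Therefore all eigenvalues of $r_a(U,X)$ are $aM$-th roots of unity.

\begin{definition}
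For coprime integers $a\ge1$ and $b$, we put
\begin{equation*}
O_{a,b}(X;U)=[\,U\otimes X^{\otimes a},\ r_a(U,X)^b\,]\in\Gr\otimes\ZZ[\mu_{aM}].
\end{equation*}
\end{definition}

\begin{lemma}
\label{lem:cable}
Let $a\ge1$ and $b$ be coprime.
\begin{enumerate}
\item $O_{a,b}(X;U)$ depends only on $[X]\in\Gr$, and is additive in $[X]$.
\item $O_{a,b+aM}=O_{a,b}$, and $O_{1,b}(X;U)=T^b\big([X]\cdot T^{-b}[U]\big)$.
\item If $X=\bigoplus_\omega X_\omega$ and $\alpha$ acts on $X_\omega$ by the scalar $\omega$, then
\begin{equation*}
[\,U\otimes X^{\otimes a},\ (\id_U\otimes\alpha^{\otimes a})\,r_a(U,X)^b\,]=\sum_\omega\omega^a\,O_{a,b}(X_\omega;U).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\to X'\to X\to X''\to0$ be exact. Filter $U\otimes X^{\otimes a}$ by the number of tensor factors lying in $X'$. By naturality, this filtration is stable under $r_a(U,X)$. The associated graded object is a direct sum indexed by the words of length $a$ in $X'$ and $X''$, and $r_a(U,X)^b$ rotates the words by $b$ places. Since $a$ and $b$ are coprime, only the two constant words are fixed. The claim follows from Lemma~\ref{lem:class}.

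(2) This follows from \eqref{eq:full} and Lemma~\ref{lem:class}(2).

(3) We argue as in (1), using words in the objects $X_\omega$. On the constant word $X_\omega^{\otimes a}$, the morphism $\alpha^{\otimes a}$ is the scalar $\omega^a$.
\end{proof}

By (1), we may extend $O_{a,b}(-;U)$ to a $W$-linear map $\Gr\otimes W\to\Gr\otimes\overline{\ZZ}_p$. The second formula in (2) remains valid for the extension.

\subsection{The field of definition}

The definition places the coefficients of $O_{a,b}(X;U)$ in a cyclotomic field that grows with $a$. The next lemma shows that a fixed field suffices.

\begin{lemma}
\label{lem:field}
For every $b\ge1$ there is a number field $L_b$ such that
\begin{equation*}
O_{a,b}(X;U)\in\Gr\otimes L_b
\end{equation*}
for all $X\in\C$, all $U\in\Irr(\C)$ and all $a\ge1$ coprime to $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cable}(1) we may assume that $X$ is simple. There are then finitely many pairs $(X,U)$, so we may fix one. Let $Q$ be a projective generator of $\Z(\C)$. We claim that
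\begin{equation}
\label{eq:swap}
h\big(O_{a,b}(X;U)\big)_Q=\cl_{X^{\otimes b}}\Big(r_b(Q,X)^a\circ h([U])_{Q\otimes X^{\otimes b}}\Big).
\end{equation}

The complement of the vertical $Q$-strand is a solid torus whose core is a horizontal circle. By \eqref{eq:h-coupon}, the left-hand side of \eqref{eq:swap} is the value of a two-component link in this solid torus. One component is the core, colored by $U$. The other is colored by $X$ and lies on a torus $\Sigma$ around the core. It runs $a$ times along the core and $b$ times around it, and it is framed by $\Sigma$.

Inflate $\Sigma$ until it consists of a thin tube around a long segment of the $Q$-strand, joined to a large sphere. We slide the $X$-curve on $\Sigma$ so that all of its winding around the $Q$-strand takes place on the tube. It then passes through the tube $b$ times, forming the framed braid $r_b(Q,X)^a$, and returns along $b$ parallel arcs on the sphere. The $U$-circle now encircles the tube. This is the diagram of the right-hand side, and \eqref{eq:swap} follows. (The opposite orientation convention would replace $X$ by $X^*$ and $a$ by $-a$ on the right, which would not affect what follows.)

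By Lemma~\ref{lem:GR}, the map $y\mapsto h(y)_Q$ has a linear left inverse. Hence \eqref{eq:swap} shows that
\begin{equation*}
O_{a,b}(X;U)=\Lambda(R^a),
\end{equation*}
where the element $R=r_b(Q,X)$ of the finite-dimensional algebra $\End(Q\otimes X^{\otimes b})$ and the linear map $\Lambda:\End(Q\otimes X^{\otimes b})\to\Gr\otimes\CC$ do not depend on $a$.

Choose a basis of this algebra. Let $K\subset\CC$ be the field generated by its structure constants, the coordinates of $R^{\pm1}$ and the matrix entries of $\Lambda$. The coefficients of $O_{a,b}(X;U)$ lie in $K$ and are algebraic. Since $K$ is finitely generated, $K\cap\overline{\QQ}$ is a number field.
\end{proof}

\section{Block idempotents and the twist}
\label{sec:main}

\subsection{A rigidity lemma for $p$-adic characters}

Let $A=\ZZ[1/p]/\ZZ$, and let $A_n=p^{-n}\ZZ/\ZZ$ be its subgroup of order $p^n$. The group $\ZZ_p^\times$ acts on $A$ by multiplication. The characters of $A_n$ are the functions
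\begin{equation*}
\varepsilon_j(x)=\exp(2\pi i\,jx)\qquad(j\in\ZZ/p^n).
\end{equation*}
The following lemma is a form of the fact that $\ZZ_p$ has no bounded $p$-adic Haar measure.

\begin{lemma}
\label{lem:measure}
Let $F:A\to\overline{\ZZ}_p$ be a function with the following properties:
\begin{itemize}
\item[(a)] For every $n$, the restriction $F|_{A_n}$ is a $W$-linear combination of characters of $A_n$.
\item[(b)] The values $F(p^{-n})$, $n\ge0$, lie in a finite extension of $\QQ_p$.
\end{itemize}
Then $F$ is constant.
\end{lemma}

\begin{proof}
The field $E=W[1/p]$ is unramified over $\QQ_p$. Hence the Galois group of $E(\mu_{p^\infty})/E$ is $\ZZ_p^\times$, where $u$ acts by the automorphism $\sigma_u$ raising roots of unity of $p$-power order to the $u$-th power. By (a), $F$ takes values in $E(\mu_{p^\infty})$, and
\begin{equation*}
F(ux)=\sigma_u(F(x))\qquad(u\in\ZZ_p^\times,\ x\in A).
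\end{equation*}
By (b), there is $k_0\ge1$ such that $H=1+p^{k_0}\ZZ_p$ fixes all the values $F(p^{-n})$. Every element of $A$ is a unit multiple of some $p^{-n}$, and $\ZZ_p^\times$ is abelian. Therefore $F(ux)=F(x)$ for all $u\in H$ and $x\in A$.

Write $F|_{A_n}=\sum_jc_n(j)\,\varepsilon_j$ with $c_n(j)\in W$. The function $c_n$ is $H$-invariant. Restricting from $A_{n'}$ to $A_n$, we find
\begin{equation}
\label{eq:distribution}
c_n(j)=\sum_{j'\in\ZZ/p^{n'},\ j'\equiv j\ (p^n)}c_{n'}(j')\qquad(n'\ge n).
\end{equation}
Suppose that $j\ne0$ in $\ZZ/p^n$, and put $k=\max(k_0,n)$. The subgroup $1+p^k\ZZ_p$ of $H$ permutes the indices $j'$ in \eqref{eq:distribution}. Each $j'$ has $p$-adic valuation $v<n$. For $n'\geq k+n$, its orbit is the coset $j'+p^{k+v}\ZZ/p^{n'}\ZZ$, whose size is divisible by $p^{n'-k-n}$. Hence $c_n(j)\in p^{n'-k-n}W$ for all large $n'$, and so $c_n(j)=0$. Thus $F$ is constant on each $A_n$.
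\end{proof}

\subsection{The main theorem}

Write $M=p^mM'$ with $p\nmid M'$. For a root of unity $\zeta$ of $p$-power order, let $\Pi_\zeta$ be the projection of $\Gr\otimes\CC$ onto the span of the simple objects $U$ with $\theta_{U,p}=\zeta$, along the other simple objects. The non-zero $\Pi_\zeta$ are the spectral projections of $T^{M'}$.

\begin{theorem}
\label{thm:main}
Let $\C$ be a ribbon finite tensor category over $\CC$, and let $e\in\Gr(\C)\otimes\overline{\ZZ}_p$ be an idempotent. Then multiplication by $e$ commutes with every $\Pi_\zeta$.
\end{theorem}

\begin{proof}
We fix $U\in\Irr(\C)$. Given $x\in\ZZ[1/p]$, write $Mx=b/a$ in lowest terms, so that $a=p^s$ for some $s\ge0$, and put
\begin{equation*}
F(x)=O_{a,b}(\varphi^s(e);U)\in\Gr\otimes\overline{\ZZ}_p.
\end{equation*}
By Lemma~\ref{lem:cable}(2), $F$ is a function on $A$. We check that each coordinate of $F$ satisfies the hypotheses of Lemma~\ref{lem:measure}.

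\smallskip\noindent\underline{Condition (b)}.
For $n\ge m$ we have
\begin{equation*}
F(p^{-n})=O_{p^{n-m},M'}(\varphi^{n-m}(e);U).
\end{equation*}
By Lemma~\ref{lem:field}, its coordinates lie in the finite extension of $W[1/p]$ generated by $L_{M'}$. Only finitely many $n$ remain, so (b) holds.

\smallskip\noindent\underline{Condition (a)}.
It suffices to consider $n=N+m$ with $N\ge0$. Let $l\ge1$. Every element of $W$ is congruent modulo $p^l$ to a finite sum of elements of $\mu_{q-1}$. Hence there are objects $X_\omega\in\C$, for $\omega\in\mu_{q-1}$, such that
\begin{equation*}
y:=\sum_\omega\omega\,[X_\omega]\equiv e\pmod{p^l}.
\end{equation*}
Put $X=\bigoplus_\omega X_\omega$, and let $\alpha$ be the automorphism of $X$ acting on $X_\omega$ by $\omega$. The automorphisms
\begin{equation*}
g=\id_U\otimes\alpha^{\otimes p^N}\qquad\text{and}\qquad r=r_{p^N}(U,X)^{M'}
\end{equation*}
of $U\otimes X^{\otimes p^N}$ commute, by naturality. The eigenvalues of $g$ lie in $\mu_{q-1}$, and those of $r$ lie in $\mu_{p^n}$. Decomposing into simultaneous generalized eigenobjects, we see that
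\begin{equation*}
F_l(j/p^n):=[\,U\otimes X^{\otimes p^N},\ g\,r^j\,]
\end{equation*}
is a well-defined function on $A_n$. Each of its coordinates is a $W$-linear combination of characters.

We compare $F_l$ with $F$. Given $j\in\ZZ$, write
\begin{equation*}
Mj/p^n=M'j/p^N=b/a
\end{equation*}
in lowest terms, with $a=p^s$, and put $d=p^{N-s}$. Then $M'j=bd$. By \eqref{eq:group}, we have
\begin{equation*}
r^j=r_a(U,X^{\otimes d})^b,\qquad g=\id_U\otimes(\alpha^{\otimes d})^{\otimes a}.
\end{equation*}
We apply Lemma~\ref{lem:cable}(3) to the automorphism $\alpha^{\otimes d}$ of $X^{\otimes d}$ and obtain
\begin{equation*}
F_l(j/p^n)=O_{a,b}\Big(\Big(\sum_\omega\omega^a[X_\omega]\Big)^d;U\Big)=O_{a,b}\big(\varphi^s(y)^d;U\big).
\end{equation*}
Since $\varphi^s(e)$ is an idempotent, $\varphi^s(y)^d\equiv\varphi^s(e)$ modulo $p^l$. Therefore $F_l\equiv F|_{A_n}$ modulo $p^l$.

As $l\to\infty$, the Fourier coefficients of $F_l$ on the finite group $A_n$ converge to those of $F|_{A_n}$. They lie in $\Gr\otimes W$, which is closed. This proves (a).

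\smallskip
By Lemma~\ref{lem:measure}, $F$ is constant. Comparing its values at $0$ and $p^{-m}$, and using Lemma~\ref{lem:cable}(2), we get
\begin{equation*}
e\cdot[U]=F(0)=F(p^{-m})=T^{M'}\big(e\cdot T^{-M'}[U]\big).
\end{equation*}
This holds for every $U$. Thus multiplication by $e$ commutes with $T^{M'}$, and hence with its spectral projections.
\end{proof}

Taking $U=\one$, we obtain the analogue of Osima's theorem:

\begin{corollary}
\label{cor:osima}
An idempotent of $\Gr(\C)\otimes\overline{\ZZ}_p$ involves only simple objects whose twist has order prime to $p$.
\end{corollary}

\section{Applications to characters and modified traces}
\label{sec:appl}

\subsection{Block orthogonality}

The applications below all come from the following observation.

\begin{lemma}
\label{lem:eigen}
Let $\psi$ be a character, and let $w\in\Gr\otimes\CC$ satisfy $xw=\psi(x)w$ for all $x\in\Gr$. Then $\Pi_\zeta w\in e_\psi(\Gr\otimes\CC)$ for every $\zeta$. In particular, $\chi(\Pi_\zeta w)=0$ for every character $\chi$ that is not $p$-linked to $\psi$.
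\end{lemma}

\begin{proof}
We have $w=e_\psi w$, so $\Pi_\zeta w=e_\psi\,\Pi_\zeta w$ by Theorem~\ref{thm:main}. Moreover, $\chi(e_\psi)=0$.
\end{proof}

Following \cite{EGNO26}, we attach to a character $\psi$ the element and the number
\begin{equation*}
E_\psi=\sum_{U\in\Irr(\C)}\psi(U^*)\,[P_U],\qquad f_\psi=\psi(E_\psi).
\end{equation*}
The number $f_\psi$ is called the {\em codegree} of $\psi$. The multiplicity of $P_V$ as a summand of $X\otimes P_U$ is $[X^*\otimes V:U]$. It follows that $xE_\psi=\psi(x)E_\psi$ for all $x\in\Gr$. Since $\Pi_\zeta[P_U]$ is $[P_U]$ if $\theta_{U,p}=\zeta$ and is zero otherwise, Lemma~\ref{lem:eigen} gives:

\begin{corollary}
\label{cor:orth}
If $\chi$ and $\psi$ are not $p$-linked, then for every $\zeta$ we have
\begin{equation*}
\sum_{U\,:\,\theta_{U,p}=\zeta}\psi(U^*)\,\chi(P_U)=0.
\end{equation*}
\end{corollary}

\begin{corollary}
The number of distinct values of $\theta_{U,p}$, for $U\in\Irr(\C)$, is at most the dimension of the block $e_{\FPdim}(\Gr\otimes\CC)$.
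\end{corollary}

\begin{proof}
Every simple object has a positive coefficient in $E_{\FPdim}$. Hence, for the values $\zeta$ that occur, the elements $\Pi_\zeta E_{\FPdim}$ are non-zero and linearly independent. They lie in the block by Lemma~\ref{lem:eigen}.
\end{proof}

\subsection{Characters of defect zero}

The next result is the analogue of the vanishing of group characters of defect zero on $p$-singular elements.

\begin{corollary}
\label{cor:defect}
Let $\psi$ be a character with $f_\psi\notin\mathfrak{p}$. Then $\psi(U)=0$ for every simple object $U$ whose twist has order divisible by $p$.
\end{corollary}

\begin{proof}
The element $e=E_\psi/f_\psi$ is a non-zero idempotent of $\Gr\otimes\overline{\ZZ}_p$, and $e\cdot[U]=\psi(U)e$. By Theorem~\ref{thm:main}, the left-hand side lies in the image of $\Pi_{\theta_{U,p}}$ and the right-hand side lies in the image of $\Pi_1$. If $\theta_{U,p}\ne1$, both sides vanish.
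\end{proof}

\begin{remark}
Suppose that $\C$ is factorizable. By \cite[Sections 3 and 4]{EGNO26}, the characters of non-zero codegree are exactly the maps $x\mapsto h(x)_V$, where $V$ is a simple projective object of $\C$. The codegree of such a character is $\FPdim(\C)/\mathtt{d}(V)^2$, where the modified dimension $\mathtt{d}$ is normalized to be $1$ on the simple projective object corresponding to $\FPdim$. Corollary~\ref{cor:defect} therefore says that if $\mathtt{d}(V)^2$ and $\FPdim(\C)$ have the same valuation at $\mathfrak{p}$, then the Hopf link of $V$ with every simple object of $p$-singular twist vanishes.
\end{remark}

\subsection{Modified dimensions}

Now suppose that $\C$ is unimodular. By \cite{SS}, its projective objects carry a non-zero two-sided modified trace $\mathtt{t}_\bullet$, unique up to a scalar. Put $\mathtt{d}(P)=\mathtt{t}_P(\id_P)$. The function $\mathtt{d}$ is additive on direct sums, and compatibility of $\mathtt{t}_\bullet$ with partial traces gives $\mathtt{d}(P\otimes X)=\mathtt{d}(P)\dim(X)$.

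\begin{corollary}
\label{cor:modified}
If a character $\chi$ is not $p$-linked to $\dim$, then for every $\zeta$ we have
\begin{equation*}
\sum_{U\,:\,\theta_{U,p}=\zeta}\mathtt{d}(P_U)\,\chi(U)=0.
\end{equation*}
\end{corollary}

\begin{proof}
Let $w=\sum_U\mathtt{d}(P_U)[U]$. For a projective object $P$, extend $\langle P,Y\rangle=\dim_{\CC}\Hom_{\C}(P,Y)$ linearly in $[Y]$. Then $\langle P,w\rangle=\mathtt{d}(P)$, and so
\begin{equation*}
\langle P,[X]\,w\rangle=\langle X^*\otimes P,w\rangle=\dim(X)\,\langle P,w\rangle.
\end{equation*}
Since $P$ is arbitrary, $[X]\,w=\dim(X)\,w$. Now apply Lemma~\ref{lem:eigen} with $\psi=\dim$.
\end{proof}

\begin{remark}
The Drinfeld center of a spherical finite tensor category is ribbon \cite{Sh}, and a pivotal finite tensor category is spherical exactly when it has a non-zero two-sided modified trace \cite{SS}. Thus all results above apply to the center of any category with such a trace.
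\end{remark}

\section{Cartan determinants in the non-pivotal case}
\label{sec:cartan}

\subsection{Twisted traces of projective covers}

In this section $\C$ is an arbitrary finite tensor category over an algebraically closed field $\Bbbk$, and $\DD=(-)^{**}$. The Cartan matrix $C$ has entries $C_{UV}=[P_U:V]$.

A morphism $f:X\to\DD X$ has a trace $\tr(f)\in\Bbbk$, defined as the composite
\begin{equation*}
\one\xrightarrow{\ \mathrm{coev}\ }X\otimes X^*\xrightarrow{\ f\otimes\id\ }X^{**}\otimes X^*\xrightarrow{\ \mathrm{ev}\ }\one.
\end{equation*}
It is additive along filtrations preserved by $f$ \cite[Section 4.7]{EGNO}. If $X$ is projective and $\tr(f)\ne0$, then $\one$ is a summand of the projective object $X\otimes X^*$, and so $\C$ is semisimple. The proof below combines this observation, which is the one used in \cite{EO}, with Brauer's fixed point construction.

\begin{theorem}
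\label{thm:cartan}
Let $\ell$ be a prime, and assume that $\Bbbk$ has characteristic $0$ or $\ell$. Suppose that there is an isomorphism $\gamma:\id_{\C}\to\DD^m$ of $\Bbbk$-linear functors, where $m$ is a power of $\ell$. If $\C$ is not semisimple, then $\ell$ divides $\det C$.
\end{theorem}

\begin{proof}
For $f:X\to\DD X$, put
\begin{equation*}
f^{(m)}=\DD^{m-1}(f)\circ\cdots\circ\DD(f)\circ f.
\end{equation*}
Let $I\subset\Irr(\C)$ be the set of simple objects fixed by $\DD$. It contains $\one$. For each $V\in I$, choose an isomorphism $f_V:V\to\DD V$ and rescale it so that $f_V^{(m)}=\gamma_V$.

Let $U\in I$, and lift $f_U$ to an isomorphism $f:P_U\to\DD P_U$. The endomorphism $\gamma_{P_U}^{-1}f^{(m)}$ induces the identity on the top of $P_U$. Since $\End(P_U)$ is local, this endomorphism is unipotent.

The morphism $f$ preserves the radical filtration. Write a radical layer of $P_U$ as $\bigoplus_VV\otimes_{\Bbbk}Y_V$, where the $Y_V$ are vector spaces. If $V\notin I$, there is no non-zero morphism $V\to\DD V$, so the $V$-isotypic part contributes nothing to the trace. If $V\in I$, then $f$ acts on this part as $f_V\otimes B$ for some $B\in GL(Y_V)$. By naturality of $\gamma$, the endomorphism $\gamma^{-1}f^{(m)}$ acts there as $\id_V\otimes B^m$. Hence $B^m$ is unipotent, and the eigenvalues of $B$ are $m$-th roots of unity.

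Let $\widetilde{C}_{UV}$ be the sum of the traces of these operators $B$ over all layers. It is a sum of $C_{UV}$ roots of unity of order dividing $m$. Since $\C$ is not semisimple,
\begin{equation*}
0=\tr(f)=\sum_{V\in I}\widetilde{C}_{UV}\,\tr(f_V)\qquad(U\in I).
\end{equation*}
As $\tr(f_{\one})\ne0$, the $I\times I$ matrix $\widetilde{C}$ is singular.

In characteristic $\ell$, every $m$-th root of unity equals $1$. In characteristic $0$, every $m$-th root of unity is congruent to $1$ modulo the prime of $\ZZ[\mu_m]$ above $\ell$. In both cases, the submatrix $(C_{UV})_{U,V\in I}$ is singular modulo $\ell$.

Finally, $\DD$ induces a permutation of $\Irr(\C)$ of $\ell$-power order, and $C$ commutes with it. The non-trivial orbits of this permutation have size divisible by $\ell$. Therefore restriction to $I\times I$ is a unital ring homomorphism on the matrices over $\mathbb{F}_\ell$ that commute with it. If $C$ were invertible modulo $\ell$, its inverse would be such a matrix, and the submatrix above would be invertible. This contradiction completes the proof.
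\end{proof}

\subsection{The unimodular case}

\begin{corollary}
\label{cor:cartan}
A unimodular finite tensor category in characteristic $0$ or $2$ is semisimple if and only if its Cartan determinant is odd.
\end{corollary}

\begin{proof}
A semisimple category has Cartan determinant $1$. Conversely, for a unimodular category the categorical Radford formula \cite[Theorem 3.3]{ENO} gives $\DD^2\cong\id_{\C}$. Hence Theorem~\ref{thm:cartan} applies with $\ell=m=2$.
\end{proof}

\begin{remark}
The restriction on the characteristic is necessary. In odd characteristic $p$, the category of representations of $\ZZ/p$ is unimodular and not semisimple, and its Cartan determinant is $p$.
\end{remark}

\end{document}
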